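\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}_2}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{\small\MakeUppercase{#1}}\par\nobreak\smallskip\noindent\ignorespaces}

\title{Exact Distance from Deep Networks to Gaussian Processes\\ in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how far a random fully connected network is from a Gaussian process when the input dimension $d$ grows and the widths are polynomial in $d$. The depth is fixed but arbitrary, the activations are Lipschitz, and the weights only need a finite variance. If layer $\ell$ has width $d^{k_\ell}\ll n_\ell\ll d^{k_\ell+1}$, the squared 2-Wasserstein distance to the nearest Gaussian process converges. Its limit is the probability of an explicit event for a Galton--Watson tree, whose offspring laws are the squared Hermite coefficients of the activations. We also compute the limiting distance to the infinite-width process. It follows that a ReLU network of any depth needs width $d^{\Theta(\varepsilon^{-4/3})}$ to come within $\varepsilon$ of a Gaussian process. For $L$ hidden layers with a polynomial activation of degree $q\ge2$, the critical width is $d^{(q-1)q^{L-1}}$.
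\end{abstract}

\section{Introduction}

Consider a fully connected network with $L$ hidden layers, viewed as a random function $\cP$ on the sphere $\Sph=\{x\in\R^d:|x|^2=d\}$. Its vertices lie in layers $V_0,\dots,V_{L+1}$. There are $n_0=d$ \emph{inputs} in $V_0$, $n_\ell$ \emph{neurons} in $V_\ell$ for $1\le\ell\le L$, and one \emph{output} $o$ in $V_{L+1}$. We put $y_i=x_i$ at the inputs and
\begin{equation*}
z_j=\frac1{\sqrt{n_{\ell-1}}}\sum_{i\in V_{\ell-1}}w_{ij}\,y_i\quad(j\in V_\ell),\qquad\quad y_j=\phi_\ell(z_j)\quad(j\in V_\ell,\ \ell\le L),\qquad\quad \cP(x)=z_o .
\end{equation*}
The weights $w_{ij}$ are independent, with mean $0$ and variance $1$, and their law depends only on the layer. The activations are normalized by $\E\,\phi_\ell(g)^2=1$, where $g$ is standard normal. They may differ between layers, so other choices of variances reduce to this one by rescaling.

For fixed $d$, the network tends to a Gaussian process (GP) as the widths grow \cite{Neal,Matthews,Hanin}. Rates on a finite set of inputs are given in \cite{BT,FHMNP,Trevisan,BR,Celli,GKR}. Eldan, Mikulincer and Schramm \cite{EMS} raised the question for the whole random function. For $L=1$ and width $n$, they bounded the distance to a GP by a power of $n$ plus the tail of the Hermite series of $\phi$ beyond a degree of order $\log n/(\log d\,\log\log n)$. Klukowski \cite{Klukowski} obtained the rate $n^{-1/2}$ for polynomial activations, and a rate for ReLU with an exponent of order $1/d$. Later functional bounds cover deep networks \cite{BGRS,FHMNP} and the supremum norm on general domains \cite{WAG}. Their exponents or constants deteriorate with $d$, or depend on it in an unspecified way.

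Cammarota, Marinucci, Salvi and Vigogna \cite{CMSV} pointed out that in applications $n$ is often comparable to a power of $d$. They proved dimension-free bounds for $L=1$, in a metric weaker than the Wasserstein distance. This leaves a basic question: how wide must a network be, in terms of $d$, to be close to a GP in Wasserstein distance? We answer it at every depth by computing the limit of the distance. To our knowledge this limit was not known even for $L=1$.

The closest earlier results concern $L=1$ and a polynomial of degree $q$, where the network is essentially a sum of $n$ random rank-one tensors. Mikulincer's bound for such sums \cite{Mikulincer} gives a squared distance $O(d^{q-1}/n)$ after normalization. So does the Stein discrepancy computed in \cite{Klukowski}, before it is simplified for fixed $d$. Thus the sufficiency of $n\gg d^{q-1}$ for one hidden layer can be extracted from those papers. De and Kunisky \cite{DK} found the larger threshold at which these tensors become Gaussian in total variation. They also use a search over rank-one directions as a test, which is related to our lower bound.

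Our upper bound uses Stein kernels and the transport inequality of Ledoux, Nourdin and Peccati \cite{LNP}, as \cite{Mikulincer,Klukowski} do. Obtaining such kernels by integrating by parts in the underlying variables is a standard idea \cite{NP}. Expansions over trees appear in \cite{MHS} for networks and in \cite{JP} for iterative algorithms. The description of the limiting covariance by a branching process is due to Liang and Tran-Bach \cite{LT}. What is new here is a combinatorial rule that decides which trees become Gaussian, and a proof that the others are asymptotically uncorrelated with every GP.

\textbf{Organization:} Notation and results occupy the remainder of this section. Section~\ref{sec_trees} expands the network over trees. Section~\ref{sec_poly} proves the main theorem for polynomial activations, and section~\ref{sec_lip} extends it to Lipschitz ones. Appendix~\ref{app_central} contains a lemma on trees, and appendix~\ref{app_stein} the facts on Stein kernels and transport.

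\subsection{Notation}

The sphere carries its uniform probability measure, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Sph)$. We write $\|\cdot\|_p$ for the $L^p$ norm over all the randomness together with an independent uniform point $x\in\Sph$. Thus $\|f\|_2^2=\E\|f\|^2$ for a random function $f$. A GP is a Gaussian random element of $L^2(\Sph)$, with any mean and covariance. We set
\begin{equation*}
\W(f,f')=\inf_{\text{couplings}}\|f-f'\|_2,\qquad\qquad \dist(\cP)=\inf_{\cG\text{ a GP}}\W(\cP,\cG),
\end{equation*}
and use $\W$ for random vectors in the same way.

All limits are taken as $d,n_1,\dots,n_L\to\infty$, with the depth, the activations and the laws of the weights fixed. The notation $a\ll b$ means $a/b\to0$. Constants $C$ never depend on $d$ or on the widths.

Let $h_m$ be the orthonormal Hermite polynomials and write $\phi_\ell=\sum_{m\ge0}a_{\ell,m}h_m$, so that $\sum_ma_{\ell,m}^2=1$. Put $\kappa_\ell(s)=\sum_ma_{\ell,m}^2s^m$. We denote by $\cG_\infty$ the centred GP with covariance $\kappa_L\circ\dots\circ\kappa_1(x\cdot x'/d)$. This is the infinite-width limit of $\cP$ when the weights are Gaussian.

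\subsection{Overview of results and main ideas}

Grow a random layered tree $\cT$ from the output downwards. The output has one child, in layer $L$. Each vertex in a layer $\ell\in\{1,\dots,L\}$ independently has $m$ children in layer $\ell-1$, with probability $a_{\ell,m}^2$. As in the network, the vertices in layers $1,\dots,L$ are called neurons and those in layer $0$ inputs. Let $N$ be the number of inputs. Its generating function is $\kappa_L\circ\dots\circ\kappa_1$.

Deleting a neuron $v$ splits the tree into \emph{branches}, one of which contains the output. Each branch is taken to include the edge that joined it to $v$. The \emph{size} of a branch is its number of inputs, and the \emph{load} of $v$ is
\begin{equation*}
\chi(v)=N-(\text{size of a largest branch at }v).
\end{equation*}
Fix integers $k_1,\dots,k_L\ge0$. A tree is \emph{admissible} if, for each $\ell$, every neuron in layer $\ell$ has load at most $k_\ell$. Define
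\begin{equation*}
\lambda_r=\Prob(N=r),\qquad \mu_r=\Prob(N=r,\ \cT\text{ admissible}),\qquad
\Delta=1-\sum_r\mu_r,\qquad \Delta_\infty=2-2\sum_r\sqrt{\lambda_r\mu_r}.
\end{equation*}
Since $\mu_r\le\sqrt{\lambda_r\mu_r}\le\frac12(\lambda_r+\mu_r)$, we have $\Delta\le\Delta_\infty\le2\Delta$.

\medskip\noindent\textbf{Theorems~\ref{thm_poly} and~\ref{thm_lip}} (simplified)\textbf{.} \textit{Let the activations be Lipschitz, or let them be polynomials and the weights have all moments. If $d^{k_\ell}\ll n_\ell\ll d^{k_\ell+1}$ for every $\ell$, then
\begin{equation*}
\dist(\cP)^2\longrightarrow\Delta=\Prob(\cT\text{ is not admissible}),\qquad\qquad \W(\cP,\cG_\infty)^2\longrightarrow\Delta_\infty .
\end{equation*}}

The distance is therefore a step function of the exponents $\log n_\ell/\log d$, and it does not depend on the laws of the weights. For $L=1$ the tree is a star, whose centre has load $N-1$ when $N\ge1$. Hence, for $d^k\ll n_1\ll d^{k+1}$,
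\begin{equation}\label{eq_shallow}
\dist(\cP)^2\to\sum_{m\ge k+2}a_{1,m}^2,\qquad\qquad \W(\cP,\cG_\infty)^2\to2\sum_{m\ge k+2}a_{1,m}^2 .
\end{equation}
Taking $k=0$ shows that no non-affine activation satisfies a dimension-free bound in $\W$, in contrast with the weaker metric of \cite{CMSV}. Corollary~\ref{cor_poly} gives the critical width of each layer of a polynomial network, and corollary~\ref{cor_relu} treats ReLU.

The proof has three parts. First, to leading order $\cP$ is a sum of orthogonal monomials, one for each tree inside the network. The squared coefficients reproduce the law of $\cT$.

Second, the sum over admissible trees is close to Gaussian. Every tree has a \emph{central edge}, which lies in a largest branch at all of its neurons simultaneously. Integrating by parts in the weight of that edge alone gives a Stein kernel whose error is governed by the loads.

Third, suppose that a neuron in layer $\ell$ has load $\chi>k_\ell$. Cutting the tree there writes its contribution as an average of sums of at most $n_\ell$ rank-one tensors. These lie in a space of dimension about $d^N$, and each factor has dimension at most $d^{N-\chi}$. When $n_\ell\ll d^{\chi}$, no coupling can correlate such a sum with a GP.

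\section{Tree decomposition}\label{sec_trees}

In this section and the next, the activations are polynomials and the weights have all moments.

For $I\subseteq V_\ell$, a \emph{forest with roots $I$} is a subgraph $t$ of the network, contained in layers $0,\dots,\ell$ and meeting $V_\ell$ exactly in $I$, in which every vertex outside $I$ has exactly one neighbour in the layer above it. A \emph{network tree} is a forest with root $o$ in which $o$ has exactly one child. Write $V(t)$ for the set of neurons of $t$ and $S(t)$ for its set of inputs. Let $\ell(v)$ be the layer of $v$, and $m(v)$ its number of children in $t$. Put
\begin{equation*}
w^t=\prod_{e\in t}w_e,\qquad x^S=\prod_{i\in S}x_i,\qquad
c(t)=\prod_{v\in V(t)}a_{\ell(v),m(v)}\sqrt{m(v)!}\ \prod_{v\text{ a non-root vertex of }t}n_{\ell(v)}^{-1/2}.
\end{equation*}
We discard the forests with $c(t)=0$. The remaining network trees have a bounded number of vertices, and their monomials $w^t$ are centred and orthonormal.

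\begin{lemma}\label{lem_expansion}
For every neuron $j$, the moments of $z_j$ converge to those of a standard normal variable. Moreover
\begin{equation*}
\Big\|\cP-\sum_{t\text{ network tree}}c(t)\,w^t\,x^{S(t)}\Big\|_2\to0 .
\end{equation*}
\end{lemma}

\begin{proof}
The coordinates $x_i$ are bounded in every $L^p$. Given $x$ and the lower layers, $z_j$ is a sum of independent centred terms. The Marcinkiewicz--Zygmund inequality therefore gives $\|z_j\|_p\le C_p\|y_i\|_p$ for $p\ge2$, with $i$ in the preceding layer. By induction all $z_j$ and $y_j$ are bounded in every $L^p$. For the quantities below, convergence in $L^2$ thus implies convergence in every $L^p$.

\step{A single neuron}
Let $Q_\ell=n_\ell^{-1}\sum_{i\in V_\ell}y_i^2$, so that $Q_0=1$. Suppose that $Q_{\ell-1}\to1$ in $L^2$, and fix $j\in V_\ell$. For $i\in V_{\ell-1}$ put $\xi_i=n_{\ell-1}^{-1/2}w_{ij}y_i$. Let $\pi_s=\sum_i\xi_i^s$, and let $\mathsf E_m$ be the $m$-th elementary symmetric polynomial in the $\xi_i$.

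We have $\pi_1=z_j$. Also $\|\pi_2-Q_{\ell-1}\|_2\le Cn_{\ell-1}^{-1/2}$, so $\pi_2\to1$. For $s\ge3$, the triangle inequality gives $\|\pi_s\|_p\le Cn_{\ell-1}^{1-s/2}\to0$. Compare the formal power series
\begin{equation*}
\sum_m\mathsf E_mu^m=\exp\Big(\sum_{s\ge1}\frac{(-1)^{s-1}}{s}\pi_su^s\Big),\qquad\qquad \sum_m\frac{h_m(z)}{\sqrt{m!}}u^m=\exp\Big(zu-\frac{u^2}2\Big).
\end{equation*}
They show that $h_m(z_j)-\sqrt{m!}\,\mathsf E_m$ is a fixed polynomial in $z_j,\pi_2-1,\pi_3,\dots,\pi_m$, which vanishes when all its arguments except the first are zero. Hence
\begin{equation}\label{eq_hermite}
\big\|h_m(z_j)-\sqrt{m!}\,\mathsf E_m\big\|_p\to0\qquad\text{for all }m\text{ and }p .
\end{equation}
For $m\ge1$, the conditional mean of $\mathsf E_m$ given $x$ and the lower layers is zero. So for every polynomial $\psi$, the conditional mean of $\psi(z_j)$ tends to $\E\psi(g)$ in $L^2$. This proves the convergence of moments in layer $\ell$. The variables $y_j$, $j\in V_\ell$, are conditionally independent, so taking $\psi=\phi_\ell^2$ also gives $Q_\ell\to1$. By induction, \eqref{eq_hermite} holds in every hidden layer.

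\step{Products of neurons}
We show by induction on $\ell\le L$ that, for sets $I\subseteq V_\ell$ of any fixed size,
\begin{equation}\label{eq_forest}
\Big\|\prod_{j\in I}y_j-\sum_{t\text{ with roots }I}c(t)\,w^t\,x^{S(t)}\Big\|_2\to0 .
\end{equation}
By symmetry this norm depends only on $\ell$ and $|I|$. It is zero for $\ell=0$. For $\ell\ge1$, \eqref{eq_hermite} and H\"older's inequality show that $\prod_{j\in I}y_j$ is within $o(1)$ of
\begin{equation*}
\sum_{(I_j)_{j\in I}}\ \Big(\prod_{j\in I}a_{\ell,|I_j|}\sqrt{|I_j|!}\;n_{\ell-1}^{-|I_j|/2}\Big)\Big(\prod_{j\in I}\prod_{i\in I_j}w_{ij}\Big)\Big(\prod_{j\in I}\prod_{i\in I_j}y_i\Big),
\end{equation*}
where each $I_j$ runs over the subsets of $V_{\ell-1}$. The middle factors are orthonormal, and are independent of $x$ and of the lower layers. The last factors are bounded in $L^2$. The squares of the first factors have a bounded sum, to which the families that are not pairwise disjoint contribute $O(1/n_{\ell-1})$. We may therefore drop those families.

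In each remaining term, apply the induction hypothesis to $\bigcup_jI_j$. By orthogonality the total error is $o(1)$, and the result is the sum in \eqref{eq_forest}. Finally, insert the case $|I|=1$ into $\cP=n_L^{-1/2}\sum_jw_{jo}y_j$ and use orthogonality once more.
\end{proof}

The functions $x^S$ are spherical harmonics, and they are orthogonal by the symmetry under sign changes. If $|S|=r$, then $\|x^S\|^2=d^r/(d(d+2)\cdots(d+2r-2))\to1$. Let $Y_S=x^S/\|x^S\|$, and let $H_r$ be the span of the $Y_S$ with $|S|=r$. Its dimension is $D_r=\binom dr$. Define
\begin{equation*}
A_r=\sum_{\substack{t\text{ admissible}\\ |S(t)|=r}}c(t)\,w^t\,Y_{S(t)},\qquad
B_r=\sum_{\substack{t\text{ not admissible}\\ |S(t)|=r}}c(t)\,w^t\,Y_{S(t)},\qquad A=\sum_rA_r,\qquad B=\sum_rB_r .
\end{equation*}
Only boundedly many $r$ occur. By orthonormality of the $w^t$ and symmetry in the inputs, $A_r$ and $B_r$ are centred, and their covariances are multiples of the identity on $H_r$.

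A \emph{shape} is a possible value $T$ of $\cT$, with the children of every vertex ordered. A \emph{labelling} of $T$ is an injective, layer-preserving map into the network. A shape has $(1+o(1))\prod_{v\ne o}n_{\ell(v)}$ labellings, and probability $\prod_va_{\ell(v),m(v)}^2$. Each network tree comes from exactly $\prod_vm(v)!$ labelled shapes. Summing $c(t)^2$ and using lemma~\ref{lem_expansion}, we get
\begin{equation}\label{eq_split}
\|\cP-A-B\|_2\to0,\qquad \|A_r\|_2^2\to\mu_r,\qquad \|B_r\|_2^2\to\lambda_r-\mu_r,\qquad \E\langle A_r,B\rangle=0 .
\end{equation}

The limit process has a similar description. Let $Z_r=D_r^{-1/2}\sum_{|S|=r}g_SY_S$, with independent standard normal variables $g_S$. We can realize $\cG_\infty$ as
\begin{equation}\label{eq_gp}
\cG_\infty=\sum_r\sqrt{\lambda_r}\,\Gamma_r,\qquad\qquad \Gamma_r=d^{-r/2}\sum_{i_1,\dots,i_r}g_{i_1\dots i_r}x_{i_1}\cdots x_{i_r},\qquad \|\Gamma_r\|_2=1,
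\end{equation}
again with independent standard normal coefficients. The terms of $\Gamma_r$ with distinct indices add up to $1+o(1)$ times a copy of $Z_r$. The other terms are independent of them, so their sum has norm $o(1)$. Hence
\begin{equation}\label{eq_gp2}
\W\Big(\cG_\infty,\sum_r\sqrt{\lambda_r}\,Z_r\Big)\to0 .
\end{equation}

\section{Polynomial networks}\label{sec_poly}

\begin{theorem}\label{thm_poly}
Suppose that the activations are polynomials and the weights have moments of all orders. Let $d,n_1,\dots,n_L\to\infty$.
\begin{itemize}
\item[(a)] If $n_\ell\gg d^{k_\ell}$ for every $\ell$, then $\limsup\dist(\cP)^2\le\Delta$ and $\limsup\W(\cP,\cG_\infty)^2\le\Delta_\infty$.
\item[(b)] If $n_\ell\ll d^{k_\ell+1}$ for every $\ell$, then $\liminf\dist(\cP)^2\ge\Delta$ and $\liminf\W(\cP,\cG_\infty)^2\ge\Delta_\infty$.
\end{itemize}
In (b) we allow $k_\ell=\infty$, which imposes no condition on the width or on the loads in layer $\ell$.
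\end{theorem}

\textbf{Idea of proof:} Under (a) we show that $A$ is close to a GP. The Stein kernel is a sum over pairs of trees $t,t'$ such that $t'$ contains the central edge of $t$. Each neuron $v$ at which the two trees part contributes a factor $1/n_{\ell(v)}$ to the squared discrepancy. It also lets at most $\chi(v)$ inputs of $t$ differ from those of $t'$, which contributes $d^{\chi(v)}$. Admissibility makes the product small. Under (b) we show that $B$ is nearly uncorrelated with every GP, under every coupling. The theorem then follows by expanding a square.

\begin{proof}
\leavevmode
\step{Construction of the kernel}
Assume the hypothesis of (a), so that $\delta:=\max_\ell d^{k_\ell}/n_\ell\to0$. We may suppose $\delta\le1$. Our first aim is to prove that, for each $r$,
\begin{equation}\label{eq_marginal}
\W\big(A_r,\sqrt{\mu_r}\,Z_r\big)\to0 .
\end{equation}
If $\mu_r=0$ then $A_r=0$, so let $\mu_r>0$.

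It is enough to treat weights that are regular in the sense of appendix~\ref{app_stein}. Indeed, by lemma~\ref{lem_regular} we can couple each $w_e$, independently, with a regular $\tilde w_e$ such that $\|w_e-\tilde w_e\|_2\le\varepsilon$. The differences $w^t-\tilde w^t$ are orthogonal, with squared norms $2-2\prod_{e\in t}\E[w_e\tilde w_e]\le C\varepsilon^2$. So $A_r$ changes by at most $C\varepsilon$, where $C$ does not depend on $\varepsilon$.

Thus let the weights be bounded, with $\E[w_ef(w_e)]=\E[\theta_e(w_e)f'(w_e)]$ for bounded functions $\theta_e$ of mean one that depend only on the layer. For a set $U$ of neurons write $n(U)=\prod_{v\in U}n_{\ell(v)}$. The coordinates of $F=\sqrt{D_r}A_r$ are
\begin{equation*}
F_S=\sum_{t:\,S(t)=S}b(t)\,w^t,\qquad\qquad b(t)=\sqrt{D_r}\,c(t),\qquad |b(t)|\le C\,n(V(t))^{-1/2}.
\end{equation*}
Here and in the next step all trees are admissible. The number $\sigma^2=\sum_{t:S(t)=S}b(t)^2$ equals $\|A_r\|_2^2$ for every $S$, and tends to $\mu_r$.

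By lemma~\ref{lem_central}, each tree $t$ has an edge $e(t)$ that lies in a largest branch at every neuron of $t$. In the term of $F_S$ indexed by $t$, integrate by parts in $w_{e(t)}$. For smooth $f$ this gives $\E[F_Sf(F)]=\sum_{S'}\E[\tau_{SS'}\,\partial_{S'}f(F)]$, where
\begin{equation}\label{eq_kernel}
\tau_{SS'}=\sum_{\substack{S(t)=S,\ S(t')=S'\\ e(t)\in t'}}b(t)\,b(t')\;\theta_{e(t)}(w_{e(t)})\;w^{t\setminus e(t)}\;w^{t'\setminus e(t)} .
\end{equation}

\step{Bound on the discrepancy}
In a term of \eqref{eq_kernel}, an edge common to $t$ and $t'$ contributes $w_e^2$ or $\theta_e(w_e)$. Write each such factor as $1$ plus a centred variable, and expand. The resulting terms are indexed by triples $(t,t',J)$, where the edge set $J$ satisfies $t\triangle t'\subseteq J\subseteq t\cup t'$. Each term is $b(t)b(t')\prod_{e\in J}\eta_e$, where $\eta_e$ is a bounded centred function of $w_e$.

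Terms with different $J$ are orthogonal. Those with $J=\emptyset$ have $t=t'$, and add up to $\sigma^2\delta_{SS'}$. Therefore
\begin{equation}\label{eq_hs}
\E\|\tau-\sigma^2\mathrm{Id}\|_{HS}^2\le C\sum_{S,S'}\ \sum_{J\ne\emptyset}\Big(\sum_{t,t'}\big[n(V(t))\,n(V(t'))\big]^{-1/2}\Big)^2 ,
\end{equation}
where the inner sum runs over the pairs in \eqref{eq_kernel} with $t\triangle t'\subseteq J\subseteq t\cup t'$.

Let $U=U(J)$ be the set of neurons incident to an edge of $J$, and put
\begin{equation*}
M=U\cap V(t)\cap V(t'),\qquad\qquad R=\big(V(t)\cup V(t')\big)\setminus U .
\end{equation*}
All edges of $t\cup t'$ at a neuron of $R$ are common edges, so that neuron belongs to both trees. Hence
\begin{equation}\label{eq_count}
n(V(t))\,n(V(t'))=n(R)^2\,n(U)\,n(M).
\end{equation}
The key estimate is
\begin{equation}\label{eq_key}
n(M)\ge\delta^{-1}d^{\,|S\setminus S'|}.
\end{equation}

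To prove it, take an edge that lies in only one of the two trees, and walk to it inside that tree from the common edge $e(t)$. The first edge of the walk that is not common belongs to $J$. The vertex $v$ that it shares with the preceding edge lies in both trees. It is a neuron, because inputs and the output have degree one. So $v\in M$. This shows that $M\ne\emptyset$ when $t\ne t'$. When $t=t'$ the same is true, since $J\ne\emptyset$ and every edge has a neuron as an endpoint.

Now let $i\in S\setminus S'$, and apply the walk to the edge of $t$ at $i$. It produces $v\in M$ such that $i$ lies outside the branch of $t$ at $v$ containing $e(t)$. That branch is a largest one, so exactly $\chi(v)$ inputs of $t$ lie outside it. As $t$ is admissible,
\begin{equation*}
|S\setminus S'|\le\sum_{v\in M}\chi(v)\le\sum_{v\in M}k_{\ell(v)} .
\end{equation*}
Since $n_\ell\ge\delta^{-1}d^{k_\ell}$ and $M\ne\emptyset$, estimate \eqref{eq_key} follows.

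It remains to count. The data $S,S',J,R$ determine the vertex set of $t\cup t'$, which has bounded size, so they are compatible with boundedly many pairs $(t,t')$. The sum of $1/n(R)$ over all sets $R$ of neurons of bounded size is bounded. By \eqref{eq_count} and \eqref{eq_key}, the square in \eqref{eq_hs} is therefore at most $C\delta\,d^{-|S\setminus S'|}/n(U)$.

Similarly, $S,S',U$ are compatible with boundedly many $J$, and $\sum_U1/n(U)\le C$. For fixed $S'$ we have $\sum_Sd^{-|S\setminus S'|}\le C$. Altogether
\begin{equation*}
\E\|\tau-\sigma^2\mathrm{Id}\|_{HS}^2\le C\delta D_r .
\end{equation*}
Inequality \eqref{eq_lnp} now gives $\W(A_r,\sigma Z_r)^2\le C\delta/\sigma^2$. This proves \eqref{eq_marginal}.

\step{Joining the degrees}
We claim that, under the hypothesis of (a),
\begin{equation}\label{eq_joint}
\W\Big(A,\sum_r\sqrt{\mu_r}\,Z_r\Big)\to0 .
\end{equation}
Fix $r\ge1$ and let $X=(A_0,\dots,A_{r-1})$. This vector has bounded second moment and dimension $O(d^{r-1})=o(D_r)$. By \eqref{eq_marginal} and gluing, we can realize $Z_r$ on the same space as $X$ and $A_r$ so that $\|A_r-\sqrt{\mu_r}Z_r\|_2\to0$. By lemma~\ref{lem_indep}, replacing $Z_r$ by a copy independent of $X$ changes the law of $(X,Z_r)$ by $o(1)$ in $\W$. Induction on $r$ gives \eqref{eq_joint}.

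\step{Trees that are not admissible}
Now assume the hypothesis of (b). If all $k_\ell$ are infinite then $B=0$. Otherwise put $\rho=\max_{k_\ell<\infty}n_\ell/d^{k_\ell+1}$, so that $\rho\to0$. We claim that every GP $\cG$ defined on the same probability space as the weights satisfies
\begin{equation}\label{eq_invisible}
\big|\E\langle B_r,\cG\rangle\big|\le C\rho^{1/4}\,\|\cG\|_2 .
\end{equation}

Since $B_r$ is centred and lies in $H_r$, we may assume the same of $\cG$, and also that $\|\cG\|_2\le1$. Let $K=\rho^{-1/2}$. Write $\cG=\cG'+\cG''$, where $\cG'$ is the projection of $\cG$ onto the eigenspaces of its covariance with eigenvalue greater than $K/D_r$. These span a deterministic subspace of dimension at most $D_r/K$. The covariance of $B_r$ is at most $(C/D_r)\mathrm{Id}$, so Cauchy--Schwarz gives
\begin{equation*}
|\E\langle B_r,\cG'\rangle|\le CK^{-1/2}=C\rho^{1/4}.
\end{equation*}

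We turn to $\cG''$, whose covariance is at most $(K/D_r)\mathrm{Id}$. The vector $B_r$ is a fixed linear combination of finitely many sums
\begin{equation*}
B_T=\Big(\prod_{u\in T,\ u\ne o}n_{\ell(u)}^{-1/2}\Big)\sum_{\iota\text{ labelling of }T}w^{\iota(T)}\,Y_{S(\iota(T))},
\end{equation*}
where $T$ is a shape with $r$ inputs that is not admissible. Fix $T$, and a neuron $v$ of $T$ in some layer $\ell$ with $\chi(v)\ge k_\ell+1$. Let $T_1,\dots,T_s$ be the branches at $v$. Their sizes satisfy $r_i\le r-k_\ell-1$.

We separate the branches by a random colouring, a standard decoupling device \cite{dlPG}. Give each neuron and each input of the network an independent uniform colour in $\{0,\dots,s\}$. Call a labelling \emph{compatible} if it sends $v$ to colour $0$ and, for each $i$, the neurons and inputs of $T_i$ to colour $i$. Every labelling is compatible with the same probability, which is a positive constant. So $B_T$ is a constant times the average, over colourings, of the part $B_T^{\rm col}$ of the sum that runs over compatible labellings.

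Fix a colouring. Let $H^{(i)}$ be the span of those $Y_S$ for which $S$ consists of $r_i$ inputs of colour $i$. Identifying $Y_{S_1}\otimes\dots\otimes Y_{S_s}$ with $Y_{S_1\cup\dots\cup S_s}$ embeds $H^{(1)}\otimes\dots\otimes H^{(s)}$ isometrically in $H_r$. Once the label $j$ of $v$ is chosen, the branches can be labelled independently of one another. Thus
\begin{equation*}
B_T^{\rm col}=\frac1{\sqrt{n_\ell}}\sum_{j\in V_\ell\text{ of colour }0}f_{j,1}\otimes\dots\otimes f_{j,s},\qquad\qquad f_{j,i}\in H^{(i)} .
\end{equation*}
Here $f_{j,i}$ is defined like $B_T$, using the labellings of $T_i$ in colour $i$, with the connecting edge attached to $j$. Each monomial occurs in it boundedly many times, so $\E\|f_{j,i}\|^2\le C$. For fixed $j$, the vectors $f_{j,1},\dots,f_{j,s}$ involve disjoint sets of weights, so they are independent. Consequently
\begin{equation*}
\big|\langle B_T^{\rm col},\cG''\rangle\big|\le\Lambda\,\Xi,\qquad
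\Lambda=\sup_{f_i\in H^{(i)},\ \|f_i\|\le1}\big|\langle f_1\otimes\dots\otimes f_s,\cG''\rangle\big|,\qquad
\Xi=\frac1{\sqrt{n_\ell}}\sum_j\prod_i\|f_{j,i}\|,
\end{equation*}
with $\E\,\Xi^2\le Cn_\ell$.

Restricting each $f_i$ to a $\frac1{2s}$-net of the unit ball decreases $\Lambda$ by at most a factor $2$. Since $\dim H^{(i)}\le d^{r-k_\ell-1}$, the product of the nets can be taken to have at most $\exp(Cd^{r-k_\ell-1})$ points. The usual bound on the maximum of finitely many Gaussian variables gives
\begin{equation*}
\E\Lambda^2\le C\,\frac K{D_r}\,d^{r-k_\ell-1}\le\frac{CK}{d^{k_\ell+1}} .
\end{equation*}
Whatever the joint law of $\Lambda$ and $\Xi$, Cauchy--Schwarz yields $\E|\langle B_T^{\rm col},\cG''\rangle|\le C\sqrt{K\rho}=C\rho^{1/4}$. Averaging over colourings and summing over $T$ proves \eqref{eq_invisible}.

\step{Final bounds}
By \eqref{eq_split} and \eqref{eq_gp2}, we may replace $\cP$ by $A+B$ and $\cG_\infty$ by $\sum_r\sqrt{\lambda_r}Z_r$. Note that $\|B\|_2^2\to\Delta$, and that
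\begin{equation}\label{eq_algebra}
\Delta+\sum_r\big(\sqrt{\lambda_r}-\sqrt{\mu_r}\big)^2=\Delta_\infty .
\end{equation}

For (a), use \eqref{eq_joint} to realize the weights and mutually independent $Z_r$ on one space, with $\|A_r-\sqrt{\mu_r}Z_r\|_2\to0$. When $\mu_r=0$, take $Z_r$ independent of the weights. Since $\E B=0$ and $\E\langle A_r,B\rangle=0$, we have $\E\langle Z_r,B\rangle\to0$ for every $r$. Hence, for any finitely many fixed numbers $\nu_r\ge0$,
\begin{equation*}
\Big\|A+B-\sum_r\sqrt{\nu_r}\,Z_r\Big\|_2^2\longrightarrow\Delta+\sum_r\big(\sqrt{\nu_r}-\sqrt{\mu_r}\big)^2 .
\end{equation*}
The choices $\nu_r=\mu_r$ and $\nu_r=\lambda_r$ give the two upper bounds.

For (b), take any GP $\cG$ and any coupling with $A+B$, and extend the coupling to the weights. Since $\|A+B\|_2\to1$, it suffices to consider $\|\cG\|_2\le3$. By \eqref{eq_invisible}, uniformly in $\cG$ and in the coupling,
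\begin{equation*}
\|A+B-\cG\|_2^2=\|B\|_2^2+\|A-\cG\|_2^2-2\,\E\langle B,\cG\rangle=\Delta+\|A-\cG\|_2^2+o(1).
\end{equation*}
This gives the first lower bound. If $\cG=\sum_r\sqrt{\lambda_r}Z_r$, then projecting onto each $H_r$ shows that $\|A-\cG\|_2^2\ge\sum_r(\|A_r\|_2-\sqrt{\lambda_r})^2$. The second lower bound follows from \eqref{eq_split} and \eqref{eq_algebra}.
\end{proof}

\begin{corollary}\label{cor_poly}
In the setting of theorem~\ref{thm_poly}, suppose that every activation has degree $q\ge2$. Put
\begin{equation*}
\gamma_\ell=q^\ell\quad\text{for }\ell<L,\qquad\qquad \gamma_L=(q-1)\,q^{L-1}.
\end{equation*}
If $n_\ell\gg d^{\gamma_\ell}$ for every $\ell$, then $\W(\cP,\cG_\infty)\to0$. If $n_\ell\ll d^{\gamma_\ell}$ for at least one $\ell$, then $\liminf\dist(\cP)>0$.
\end{corollary}

\begin{proof}
The load of a neuron in layer $\ell$ is at most the number of inputs below it, hence at most $q^\ell$. The neuron in layer $L$ has at most $q$ branches containing inputs, each of size at most $q^{L-1}$, so its load is at most $\gamma_L$. Thus every tree is admissible when $k_\ell=\gamma_\ell$ for all $\ell$, and part (a) applies.

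The complete $q$-ary tree has positive probability, and its neurons in layer $\ell$ have load exactly $\gamma_\ell$. Apply part (b) with $k_\ell=\gamma_\ell-1$ in the narrow layer and $k_{\ell'}=\infty$ in the others.
\end{proof}

\section{Non-polynomial activations}\label{sec_lip}

\begin{theorem}\label{thm_lip}
Both parts of theorem~\ref{thm_poly} hold when the activations are Lipschitz and the weights have arbitrary laws with mean $0$ and variance $1$.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$. Truncating and renormalizing the Hermite series gives normalized polynomials $\tilde\phi_\ell$ with $\E(\phi_\ell-\tilde\phi_\ell)(g)^2\le\varepsilon^2$. By lemma~\ref{lem_regular}, couple each weight independently with a regular weight at $L^2$ distance at most $\varepsilon$. Mark by a tilde all objects built from the new activations and weights.

Let $j\in V_\ell$ and $i\in V_{\ell-1}$. The summands of $z_j-\tilde z_j$ are orthogonal, so
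\begin{equation*}
\|z_j-\tilde z_j\|_2\le\|y_i-\tilde y_i\|_2+\varepsilon\|\tilde y_i\|_2 .
\end{equation*}
For $\ell\le L$ we also have
\begin{equation*}
\|y_j-\tilde y_j\|_2\le\operatorname{Lip}(\phi_\ell)\,\|z_j-\tilde z_j\|_2+\big\|(\phi_\ell-\tilde\phi_\ell)(\tilde z_j)\big\|_2 .
\end{equation*}
By lemma~\ref{lem_expansion}, $\tilde z_j$ converges to a standard normal variable in moments, and hence in law. Therefore $\|\tilde y_i\|_2\to1$. Moreover the last norm has a limit that is at most $\varepsilon$, because $\phi_\ell-\tilde\phi_\ell$ is continuous and of polynomial growth. Induction over the layers gives
\begin{equation*}
\limsup\|\cP-\tilde\cP\|_2\le C\varepsilon,
\end{equation*}
where $C$ depends only on $L$ and the Lipschitz constants of the $\phi_\ell$.

As $\varepsilon\to0$, we have $\Prob(\tilde\cT=T)\to\Prob(\cT=T)$ for every finite tree $T$. Since $\cT$ is almost surely finite, Scheff\'e's lemma gives convergence in total variation. Thus $\tilde\lambda\to\lambda$ and $\tilde\mu\to\mu$ in $\ell^1$, so $\tilde\Delta\to\Delta$ and $\tilde\Delta_\infty\to\Delta_\infty$. The representation \eqref{eq_gp} holds for any activations, and shows that
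\begin{equation*}
\W(\cG_\infty,\tilde\cG_\infty)^2\le\sum_r\Big(\sqrt{\lambda_r}-\sqrt{\tilde\lambda_r}\Big)^2\to0
\end{equation*}
uniformly in $d$. Apply theorem~\ref{thm_poly} to $\tilde\cP$ and let $\varepsilon\to0$.
\end{proof}

The model of \cite{Klukowski} has $L=1$ and inner weight vectors uniform on $\Sph$. It satisfies \eqref{eq_shallow} as well. Indeed, projecting Gaussian weight vectors onto $\Sph$ changes each hidden preactivation by $o(1)$ in every $L^p$, and so changes $\cP$ by $o(1)$.

For non-Gaussian weights, the infinite-width limit at fixed $d$ may differ from $\cG_\infty$. This does not affect the results. Suppose that for each $d$ the network converges in law in $L^2(\Sph)$ to some $\cG^{(d)}$. By lower semicontinuity we can choose widths at least $d^d$ with $\W(\cG^{(d)},\cG_\infty)\le\W(\cP,\cG_\infty)+1/d$. Part (a), applied with arbitrarily large $k_\ell$, then gives $\W(\cG^{(d)},\cG_\infty)\to0$.

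\begin{corollary}\label{cor_relu}
Let $\phi_\ell(z)=\sqrt2\max\{z,0\}$ in every layer. There are constants $c,C>0$, depending only on $L$, such that for $k_1=\dots=k_L=k\ge1$,
\begin{equation*}
c\,k^{-3/2}\le\Delta\le\Delta_\infty\le C\,k^{-3/2}.
\end{equation*}
Moreover, the following hold for each fixed $\varepsilon\in(0,c)$.
\begin{itemize}
\item If $n_\ell\ge d^{\,C\varepsilon^{-4/3}}$ for every $\ell$, then eventually $\W(\cP,\cG_\infty)\le\varepsilon$.
\item If $n_1\le d^{\,c\,\varepsilon^{-4/3}}$, then eventually $\dist(\cP)\ge\varepsilon$, however wide the other layers are.
\end{itemize}
\end{corollary}

\begin{proof}
We drop the layer from the notation. The Hermite coefficients satisfy $a_1^2=\frac12$, and $a_m^2$ is of order $m^{-5/2}$ for even $m\ge2$ (see \cite[section 4]{Klukowski}).

Suppose that the neurons of $\cT$ in layers $2,\dots,L$ each have one child, and that the neuron in layer $1$ has $m\ge k+2$ children. Its load is then $m-1>k$. Hence
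\begin{equation*}
\Delta\ge2^{1-L}\sum_{m\ge k+2}a_m^2\ge c\,k^{-3/2}.
\end{equation*}
This argument uses only $k_1=k$, so it also applies when $k_2=\dots=k_L=\infty$.

For the upper bound, recall from \cite{ChoSaul} that $\kappa(\cos\vartheta)=\cos\vartheta+(\sin\vartheta-\vartheta\cos\vartheta)/\pi$ for $0\le\vartheta\le\pi$. So $\kappa(1-s)=1-s+O(s^{3/2})$ for $s\in[0,1]$, and the same holds for the $L$-fold composition. It follows that $\E N=1$ and
\begin{equation*}
\E\big[(1-s)^N-1+sN\big]=O(s^{3/2}).
\end{equation*}
The variable in brackets is nonnegative, and is at least $1$ when $N\ge2/s$. A tree with $N\le k+1$ is admissible. Taking $s=2/(k+2)$ gives $\Delta_\infty\le2\Delta\le2\,\Prob(N\ge k+2)\le Ck^{-3/2}$.

The last two statements follow from theorem~\ref{thm_lip}, with $k$ equal to a large and to a small multiple of $\varepsilon^{-4/3}$ respectively, after adjusting the constants.
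\end{proof}

\section{Discussion}

With one hidden layer, each degree is either entirely Gaussian or uncorrelated with every GP. With more layers, one degree can split into parts of both kinds. Take $L=2$ and $d^2\ll n_1,n_2\ll d^3$, and describe a tree with four inputs by how they are divided among the neurons of the first layer. The divisions $2+2$ and $2+1+1$ are admissible, while $4$, $3+1$ and $1+1+1+1$ are not. So a deep network can be partly Gaussian in degree four at widths where a shallow one is not Gaussian in that degree at all.

We have not determined the limit in the critical windows, where some $n_\ell$ is comparable to an integer power of $d$. There our theorems only place the limit points between the neighbouring steps. We do not expect a formula independent of the weights. Already for $L=1$ and $n_1$ proportional to $d$, the quadratic part of $\cP$ is a weighted sample covariance matrix, whose limiting spectrum depends on the law of the output weights. We have also not treated biases, or depths and exponents $k_\ell$ that grow with $d$. In particular, corollary~\ref{cor_relu} concerns a fixed accuracy as $d\to\infty$.

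\appendix

\section{Central edges}\label{app_central}

\begin{lemma}\label{lem_central}
Every network tree has an edge $e$ such that, at each neuron, the branch containing $e$ is a largest branch.
\end{lemma}

\begin{proof}
Let each neuron point along the connecting edge of one of its largest branches. Start at any neuron and follow the pointers. The tree is finite and has no cycles, so we either arrive at an input or at the output, or we cross an edge and are sent straight back. Let $e$ be the last edge crossed. Every endpoint of $e$ that is a neuron points along $e$.

Let $v$ be a neuron, and let $u$ be the endpoint of $e$ nearer to $v$. If $u=v$, there is nothing to prove. Otherwise $u$ has degree at least two, so it is a neuron and points along $e$. The branch at $v$ containing $e$ then contains a largest branch at $u$. Every other branch at $v$ lies inside a single branch at $u$, and so cannot be larger.
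\end{proof}

\section{Stein kernels and transport}\label{app_stein}

Let $F$ be a centred random vector in $\R^D$. Suppose that a square-integrable random matrix $\tau$ satisfies $\E[F_af(F)]=\sum_b\E[\tau_{ab}\,\partial_bf(F)]$ for all $a$ and all smooth test functions $f$. Then $\E[\tau\mid F]$ is a Stein kernel for $F$. Proposition 3.1 of \cite{LNP} bounds the Wasserstein distance to the standard Gaussian by the $L^2$ Hilbert--Schmidt distance from a Stein kernel to the identity. After rescaling and Jensen's inequality, it says that for every $\sigma>0$,
\begin{equation}\label{eq_lnp}
\W\big(F,\mathcal N(0,\sigma^2\mathrm{Id})\big)^2\le\sigma^{-2}\,\E\|\tau-\sigma^2\mathrm{Id}\|_{HS}^2 .
\end{equation}

\subsection{Regular weights}

A real random variable $w$ is \emph{regular} if it is bounded, has mean $0$ and variance $1$, and there is a bounded function $\theta$ with $\E[wf(w)]=\E[\theta(w)f'(w)]$ for all $f\in C^1(\R)$. Taking $f(u)=u$ shows that $\E\,\theta(w)=1$.

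\begin{lemma}\label{lem_regular}
Let $w$ have mean $0$ and variance $1$, and let $\varepsilon>0$. Then $w$ can be coupled with a regular $\tilde w$ so that $\|w-\tilde w\|_2\le\varepsilon$.
\end{lemma}

\begin{proof}
Truncate $w$ to a long interval $[-R,R]$, and add an independent variable uniform on a short symmetric interval. Then, with a probability that is small in terms of $R$ and $\varepsilon$, replace the result by an independent variable uniform on $[-R-1,R+1]$. Finally centre and rescale. These steps can be made to change $w$ by at most $\varepsilon$ in $L^2$.

The new variable has a density $\varrho$ that is bounded away from zero on a compact interval and vanishes outside it. On that interval, $\theta(u)=\varrho(u)^{-1}\int_u^\infty s\varrho(s)\,ds$ is bounded. The required identity follows from Fubini's theorem, since the mean is zero.
\end{proof}

\subsection{Independence across dimensions}

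We use Talagrand's inequality \cite{Talagrand}: if $\gamma=\mathcal N(0,\mathrm{Id}/D)$ on $\R^D$, then $\W(\nu,\gamma)^2\le\frac2D\operatorname{KL}(\nu\,\|\,\gamma)$ for every probability measure $\nu$.

\begin{lemma}\label{lem_indep}
Let $X\in\R^{D'}$ and $Z\sim\mathcal N(0,\mathrm{Id}/D)$ in $\R^D$ be defined on one probability space, with $\E|X|^2\le C_0$. Let $Z'$ be a copy of $Z$ independent of $X$. Then for every $\varepsilon>0$,
\begin{equation*}
\W\big((X,Z),(X,Z')\big)\le2\varepsilon+\sqrt{\frac{D'}{D}\log\Big(1+\frac{C_0}{\varepsilon^2}\Big)} .
\end{equation*}
In particular, the distance tends to $0$ if $C_0$ is fixed and $D'/D\to0$.
\end{lemma}

\begin{proof}
Let $\hat X$ be $X$ plus independent noise with law $\mathcal N(0,\varepsilon^2\mathrm{Id}/D')$. The data processing inequality and the capacity of the Gaussian channel \cite{CT} bound the mutual information:
\begin{equation*}
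I(Z;\hat X)\le I(X;\hat X)\le\frac{D'}2\log\Big(1+\frac{C_0}{\varepsilon^2}\Big).
\end{equation*}
Apply Talagrand's inequality to the conditional law of $Z$ given $\hat X$, and average. This gives
\begin{equation*}
\W\big((\hat X,Z),(\hat X,Z')\big)^2\le\frac2D\,I(Z;\hat X).
\end{equation*}
Replacing $\hat X$ by $X$ costs at most $\varepsilon$ in each of the two pairs.
\end{proof}

\end{document}
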